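# A Short Proof that Asymmetric Path TSP Reduces to Asymmetric TSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li recently proved that every α-approximation algorithm for the Asymmetric TSP yields an (α+ε)-approximation algorithm for its path version. We give a short, self-contained proof. It goes through a new statement that involves no approximation algorithm: a solution with one set of endpoints can be turned into a solution with other endpoints while almost preserving its additive error. The proof exchanges pieces between the given solution and an optimal one, along a partition obtained by a single extremal choice.

## 1. Introduction

A *directed metric* on an $n$-element set $V$ is a function $c:V\times V\to\mathbb Q_{\ge0}$ that satisfies $c(v,v)=0$ and the triangle inequality. A *walk* is a nonempty finite sequence of vertices. Its *edges* are its consecutive pairs, and its cost is their total cost. Families of walks or pairs are multisets, $+$ denotes their union, and edges are counted with multiplicity.

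Let $M$ be a nonempty multiset of ordered pairs from $U\subseteq V$. An *$M$-cover of $U$* is a family of walks, one from $x$ to $y$ for each $(x,y)\in M$, that together visit exactly the vertices of $U$. Let $\mathrm{opt}(M)$ be the minimum cost of an $M$-cover of $V$.

The *Asymmetric TSP* (ATSP) asks for a cheapest closed walk through all vertices. *Asymmetric Multi-Path TSP* asks for a cheapest $M$-cover of $V$, and *Asymmetric Path TSP* is the case $M=\{(s,t)\}$. Repeated visits on a walk can be shortcut, so these are the usual problems. We reprove the following result [8, Theorems 1.1 and 1.2].

**Theorem 1 (Li).** *Let $\alpha>1$, $\varepsilon>0$ and $k\ge1$ be constants. If ATSP has a polynomial-time $\alpha$-approximation algorithm, then Asymmetric Multi-Path TSP with $k$ pairs has a polynomial-time $(\alpha+\varepsilon)$-approximation algorithm. In particular, so does Asymmetric Path TSP.*

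We call the given ATSP algorithm the *oracle*.

### Previous results

Feige and Singh [5] gave a reduction with ratio $(2+\varepsilon)\alpha$ for one path. Traub, Vygen and Zenklusen [11] obtained $\alpha+\varepsilon$ for symmetric metrics and asked about the asymmetric case. Traub and Vygen [10] treated a fixed number of paths in symmetric metrics. Christalla and Traub [2] gave an $O(k)$-approximation for $k$ paths in directed metrics. Hajiaghayi and Yun [6] obtained a ratio of about $12.26$ for both ATSP and its path version, without a black-box reduction.

Li's proof is the only earlier proof of Theorem 1 that we know of. Its algorithm calls the oracle on every vertex set of a dynamic program. Its analysis builds a partition by a refinement process with "free" and "paid" steps. A paid step discards heavily crossed cuts, groups the others into dyadic classes, and selects one class. The growth of a width parameter is then charged to edge costs over the whole process.

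### What is new

First, we prove the following theorem, which has no counterpart in [8].

**Theorem 2 (additive errors transfer).** *Fix an integer $\ell\ge1$ and $0<\eta\le1$. There is a polynomial-time algorithm that, given a directed metric, multisets $M,N$ of at most $\ell$ pairs each, and an $N$-cover $Q$ of $V$, computes an $M$-cover $P$ of $V$ with*
$$c(P)-\mathrm{opt}(M)\ \le\ c(Q)-\mathrm{opt}(N)+\eta\,\bigl(c(Q)+\mathrm{opt}(M)\bigr).$$

Theorem 1 follows by applying Theorem 2 once, to the pieces of one oracle tour. For integer costs, the reduction makes only $O(\log(2+\mathrm{opt}(M)))$ oracle calls, none of them on a proper subset of $V$.

Second, we replace the refinement process and its accounting [8, Sections 7 and 8] by one extremal choice and one expectation (Lemma 3).

The complete proof of Theorem 1 is in Sections 2–5 and uses no outside result. The exponent in its running time is doubly exponential in $1/\varepsilon$, like Li's first bound [8, Section 8.1]. Section 6, which is not needed for Theorem 1, recovers Li's results for unweighted graphs and Li's sharper, singly exponential bound.

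### What is borrowed

From Li [8] we take the dynamic program over sets that a known solution enters few times, patching by diameters, and the capped metric. Facts (a) and (b) in the proof of Lemma 3 are versions of Li's Lemmas 6.1 and 6.2. Guessing optimal edges in thin cuts goes back to Blum et al. [1] and was developed in [10, 11]. Cutting an oracle tour into pieces and recombining them by dynamic programming is due to Feige and Singh [5]. Exchanging subpaths between tours is familiar from heuristics [3, 9]. Comparing $\sum 1/j$ with its own partial sums, as Lemma 3 does, is in the spirit of the classical Abel–Dini theorem [4, 7].

## 2. A partition lemma

Let $W$ be a family of walks. A *fragment* of $W$ in $U\subseteq V$ is a maximal consecutive subsequence of one of its walks that lies in $U$. It may be a single vertex, and closed walks are read as linear sequences. We write:

- $r_W(U)$ for the number of fragments of $W$ in $U$;
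- $d(U)=\max_{u,v\in U}c(u,v)$ for the diameter of $U$;
- $\mathrm{cut}_W(\mathcal U)$ for the total cost of the edges of $W$ between different parts of a partition $\mathcal U$ of $V$.

A partition has *$W$-width at most $B$* if it can be obtained from $\{V\}$ by repeatedly splitting a part into two nonempty sets, in such a way that every set $U$ that occurs, including $V$, has $r_W(U)\le B$.

**Lemma 3.** *Let $W$ be a family of at most $2\ell$ walks, where $\ell\ge1$ is an integer. Let $\gamma>0$ and $0<\delta\le1$, and put $K=(1+c(W)/\gamma)^{1/\delta}$. There is a partition $\mathcal U$ of $W$-width at most $2(e\ell)^K$ such that*
$$\sum_{U\in\mathcal U}r_W(U)\,d(U)\ \le\ 2\delta\,\bigl(\gamma+\mathrm{cut}_W(\mathcal U)\bigr).$$

*Proof.* We omit the subscript $W$. Let $H_b=1+\frac12+\dots+\frac1b$. Choose an integer $b\ge\ell$ and a partition $\mathcal U$ of width at most $2b$ that together maximize
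$$\frac{\gamma+\mathrm{cut}(\mathcal U)}{(H_b)^{\delta}},$$
breaking ties in favor of more parts. A maximizer exists, because there are finitely many partitions and the ratio decreases in $b$. Comparing with the pair $(\ell,\{V\})$ gives $H_b\le KH_\ell$. Since $\ln b\le H_b$ and $H_\ell\le 1+\ln\ell$, we get $b\le(e\ell)^K$, which is the width bound.

**Competing partitions.** In each part $U$, choose $v_1$ with $\max_{v\in U}c(v_1,v)=d(U)$. List $U$ from left to right as $v_1,v_2,\dots$, by nondecreasing distance from $v_1$. The *gap* $g$ between $v_i$ and $v_{i+1}$ has *length*
$$\lambda(g)=c(v_1,v_{i+1})-c(v_1,v_i)\ge0.$$
The lengths of the gaps of $U$ sum to $d(U)$.

An edge $(v_p,v_q)$ of $W$ inside $U$ *crosses* this gap if $p\le i<q$. Thus only left-to-right edges count. The *load* $\mu(g)$ is the number of edges that cross $g$. By the triangle inequality, $c(v_p,v_q)\ge c(v_1,v_q)-c(v_1,v_p)$, so every edge costs at least the total length of the gaps it crosses.

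For an integer $h\ge0$, obtain $\mathcal U_h$ from $\mathcal U$ by splitting every part at all its gaps of load at most $h$, one gap at a time. We need two facts.

**(a)** $\displaystyle \mathrm{cut}(\mathcal U_h)\ge\mathrm{cut}(\mathcal U)+\sum_{g:\ \mu(g)\le h}\mu(g)\lambda(g)$, *where $g$ ranges over the gaps of all parts.*

Indeed, every edge that crosses a chosen gap is newly cut, and it costs at least the total length of the chosen gaps it crosses.

**(b)** *$\mathcal U_h$ has width at most $2(b+h)$.*

Every new set $Y$, including the intermediate ones, is an interval in the list of some part $U$, bordered by at most two chosen gaps. Delete from the fragments in $U$ the at most $2h$ edges that cross these gaps. None of these edges lies inside $Y$, and at most $r(U)+2h$ walks remain. Such a walk can leave $Y$ only to the left, and then it cannot return. So it contains at most one fragment in $Y$. Hence $r(Y)\le r(U)+2h\le2(b+h)$.

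**Using maximality.** By (a) and (b), the pair $(b,\mathcal U_0)$ is also a maximizer. The tie-breaking rule gives $\mathcal U_0=\mathcal U$, so every load is at least $1$.

For $h\ge1$, comparing with the pair $(b+h,\mathcal U_h)$ gives
$$\gamma+\mathrm{cut}(\mathcal U_h)\le\bigl(\gamma+\mathrm{cut}(\mathcal U)\bigr)\,(H_{b+h}/H_b)^\delta.$$
By (a) and the inequality $(1+z)^\delta\le1+\delta z$ for $z\ge0$, it follows that
$$\sum_{g:\ \mu(g)\le h}\mu(g)\lambda(g)\ \le\ \delta\,\bigl(\gamma+\mathrm{cut}(\mathcal U)\bigr)\,\frac{H_{b+h}-H_b}{H_b}.\tag{1}$$

Now let $h$ be a random positive integer with $\Pr[h\ge j]=1/j$ for all $j\ge1$. A gap $g$ appears on the left of (1) with probability $1/\mu(g)$. So the left side has expectation $\sum_g\lambda(g)=\sum_U d(U)$. On the right side,
$$\mathbb E[H_{b+h}-H_b]=\sum_{j\ge1}\frac{1}{j(b+j)}=\frac1b\sum_{j\ge1}\Bigl(\frac1j-\frac1{b+j}\Bigr)=\frac{H_b}{b}.$$
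Therefore $\sum_Ud(U)\le\delta\,(\gamma+\mathrm{cut}(\mathcal U))/b$. Since $r(U)\le2b$ for every part, the lemma follows. ∎

## 3. The dynamic program

Fix an integer constant $B$. Let $M$ be a multiset of at most $B$ pairs, and let $Q$ be a family of at most $B$ walks that together visit all of $V$. Call a nonempty set $U$ *admissible* if $r_Q(U)\le B$. In particular, $V$ is admissible.

An admissible set is the union of the vertex sets of at most $B$ subwalks of $Q$. So if $Q$ has $q$ vertex occurrences, there are at most $q^{2B}$ admissible sets, and they can be listed in polynomial time.

**Lemma 4.** *Suppose that for every admissible set $U$ we are given a closed walk $C_U$ with vertex set $U$. In polynomial time one can compute an $M$-cover of $V$ whose cost is at most*
$$\mathrm{cut}_R(\mathcal U)+\sum_{U\in\mathcal U}\bigl(c(C_U)+r_R(U)\,d(U)\bigr)\tag{2}$$
*for every $M$-cover $R$ of $V$ and every partition $\mathcal U$ of $(R+Q)$-width at most $B$.*

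*Proof.* A *state* $(U,X)$ consists of an admissible set $U$ and a nonempty multiset $X$ of at most $2B$ pairs from $U$. Process the states by increasing $|U|$, and for equal $|U|$ by decreasing $|X|$. For each state, store the cheapest of the following $X$-covers of $U$, and call its cost $F(U,X)$.

1. *Start.* Take the one-edge walk $(x,y)$ for each $(x,y)\in X$. Insert $C_U$, suitably rotated, at the first vertex of one of these walks.
2. *Unite.* Take the union of the covers stored for states $(U_1,X_1)$ and $(U_2,X_2)$, where $U_1,U_2$ partition $U$ and $X=X_1+X_2$.
3. *Join.* Take the cover stored for a state $(U,X')$, where $X'$ arises from $X$ by replacing one pair $(x,y)$ with two pairs $(x,u)$ and $(v,y)$. Join the two corresponding walks by the edge $(u,v)$.

Output the cover stored for $(V,M)$. There are polynomially many states and options, and each stored cover is assembled from at most $n$ covers of type 1. So the running time is polynomial.

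Now fix $R$, $\mathcal U$, and a sequence of splits that witnesses the width bound. For a set $U$ in this sequence, let $X_U$ be the multiset of pairs (first vertex, last vertex) of the fragments of $R$ in $U$. Then $(U,X_U)$ is a state with $|X_U|\le B$, and $X_V=M$. For each final part $U\in\mathcal U$, rule 1 gives
$$F(U,X_U)\le c(C_U)+r_R(U)\,d(U).$$

Suppose that $U$ is split into $U_1$ and $U_2$, and let $J$ be the multiset of edges of $R$ between $U_1$ and $U_2$, in either direction. The fragments of $R$ in $U$ arise from those in $U_1$ and $U_2$ by adding the edges of $J$ one at a time. Each addition joins two different walks, and there are never more than $2B$ walks. So one use of rule 2, followed by one use of rule 3 for each edge of $J$, gives
$$F(U,X_U)\le F(U_1,X_{U_1})+F(U_2,X_{U_2})+c(J).$$
Every edge of $R$ between different parts of $\mathcal U$ belongs to $J$ for exactly one split. Combining these inequalities bounds $F(V,M)$ by (2). ∎

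## 4. The exchange: proof of Theorem 2

**Algorithm.** Put $\delta=\eta/8$ and fix an integer $B\ge2(e\ell)^{2^{1/\delta}}$. For each admissible set $U$, form $C_U$ by linking the fragments of $Q$ in $U$ in any cyclic order. This adds $r_Q(U)$ edges, each of cost at most $d(U)$. Return the $M$-cover $P$ computed by Lemma 4.

**Analysis.** Let $P^*$ be an optimal $M$-cover of $V$, let $W=P^*+Q$, and take any $\gamma>c(W)$. Lemma 3 gives a partition $\mathcal U$ of $W$-width at most $B$ with
$$E:=\sum_{U\in\mathcal U}\bigl(r_{P^*}(U)+r_Q(U)\bigr)\,d(U)\ \le\ 4\delta\gamma=\frac{\eta\gamma}{2}.$$

The edges of $Q$ inside the parts cost $c(Q)-\mathrm{cut}_Q(\mathcal U)$ in total. So Lemma 4 with $R=P^*$ gives
$$c(P)\ \le\ \mathrm{cut}_{P^*}(\mathcal U)+c(Q)-\mathrm{cut}_Q(\mathcal U)+E.\tag{3}$$
This bound corresponds to following $P^*$ between the parts and $Q$ inside them.

The properties of $\mathcal U$ are symmetric in $P^*$ and $Q$. We may therefore repeat the argument for (3) with the roles of $(M,P^*)$ and $(N,Q)$ exchanged. This yields an $N$-cover that follows $Q$ between the parts and $P^*$ inside them. We use only its existence, which shows that
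$$\mathrm{opt}(N)\ \le\ \mathrm{cut}_Q(\mathcal U)+c(P^*)-\mathrm{cut}_{P^*}(\mathcal U)+E.\tag{4}$$

When we add (3) and (4), the cut terms cancel:
$$c(P)+\mathrm{opt}(N)\ \le\ c(Q)+\mathrm{opt}(M)+\eta\gamma.$$
The algorithm does not depend on $\gamma$. Letting $\gamma$ decrease to $c(W)=c(Q)+\mathrm{opt}(M)$ proves the theorem. ∎

## 5. Proof of Theorem 1

Let $M=\{(s_1,t_1),\dots,(s_k,t_k)\}$. Assume that $\varepsilon\le1$ and, by scaling, that $c$ is integral. Put
$$m=\lceil6\alpha k/\varepsilon\rceil,\qquad \ell=\lceil\alpha(m+k)\rceil,\qquad\eta=\frac{\varepsilon}{4\alpha}.$$
For the analysis, let $\mathrm{OPT}=\mathrm{opt}(M)$ and $G=\max\{1,2\,\mathrm{OPT}\}$.

For $\tau>0$, the capped cost $c_\tau=\min\{c,\tau\}$ is again a directed metric. Let $\mathrm{TSP}_\tau$ be its ATSP optimum. Linking the $k$ walks of an optimal $M$-cover cyclically shows that
$$\mathrm{TSP}_\tau\le Z,\qquad\text{where } Z:=\mathrm{OPT}+k\tau.$$
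Call an edge *long* if its $c$-cost exceeds $\tau$.

**Algorithm.**

1. For $\tau=\frac1m,\frac2m,\frac4m,\dots$, call the oracle on $c_\tau$. Stop as soon as the returned tour $T$ has at most $\ell$ long edges.
2. Delete the long edges from the cycle $T$. This leaves a family $Q$ of at most $\ell$ walks that together visit all of $V$. If there is no long edge, let $Q=\{T\}$. Let $N$ be the multiset of endpoint pairs of $Q$.
3. Return the $M$-cover $P$ that Theorem 2 computes from $Q$.

**Termination.** Each long edge contributes $\tau$ to $c_\tau(T)\le\alpha Z$. Once $m\tau\ge\mathrm{OPT}$, there are at most $\alpha(m+k)\le\ell$ long edges. So step 1 stops with $m\tau\le G$, after at most $1+\log_2G$ calls, and the algorithm runs in polynomial time. From now on, $\tau$ denotes the final value. It satisfies $k\tau\le\varepsilon G/(6\alpha)$.

**Cost.** Since $Q$ has no long edge, $c(Q)=c_\tau(Q)\le\alpha Z$.

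In $T$, replace the walks of $Q$ by the corresponding walks of an optimal $N$-cover. The result is a closed walk through all vertices, of $c_\tau$-cost at most $c_\tau(T)-c(Q)+\mathrm{opt}(N)$. This cost is at least $\mathrm{TSP}_\tau$, so
$$c(Q)-\mathrm{opt}(N)\ \le\ c_\tau(T)-\mathrm{TSP}_\tau\ \le\ (\alpha-1)Z.\tag{5}$$

By Theorem 2, inequality (5), and $\mathrm{OPT}\le Z$,
$$c(P)\ \le\ Z+(\alpha-1)Z+\eta(\alpha+1)Z\ \le\ \Bigl(\alpha+\frac\varepsilon2\Bigr)Z\ \le\ \Bigl(\alpha+\frac\varepsilon2\Bigr)\mathrm{OPT}+\frac{\varepsilon G}{4}.$$
The last step uses $\alpha+\varepsilon/2\le3\alpha/2$ and the bound on $k\tau$.

If $\mathrm{OPT}\ge1$, then $G=2\,\mathrm{OPT}$, and so $c(P)\le(\alpha+\varepsilon)\,\mathrm{OPT}$. If $\mathrm{OPT}=0$, then $c(P)\le1/4$, and so $c(P)=0$ by integrality. Shortcutting the walks of $P$ completes the proof. ∎

## 6. Two supplements

### 6.1 Symmetric and unweighted instances

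Theorem 1 also holds when both the oracle and the path problem are restricted to one of the following three classes [8, Theorem 1.3 and Corollary 9.1]. Theorem 2 uses no oracle, so only the construction of $Q$ has to be checked.

*Symmetric metrics.* If $c$ is symmetric, then so is $c_\tau$, and nothing changes.

*Unweighted digraphs.* Let $c$ be the shortest-path metric of a strongly connected unweighted digraph $D$. If $n<m+k$, solve the instance by enumeration. Otherwise $\mathrm{OPT}\ge n-k\ge m$.

Run step 1 with $\tau=2,4,8,\dots$, and replace $c_\tau$ by the metric of the following digraph $D_\tau$, as in [8, Appendix A.2]. For each $i$ with $t_i\ne s_{i+1}$, where $s_{k+1}=s_1$, add to $D$ a path of $\tau$ arcs from $t_i$ to $s_{i+1}$ with new inner vertices. Again $\mathrm{TSP}_\tau\le Z$.

Expand the oracle tour into a closed walk $T$ in $D_\tau$. Its traversals of the new paths play the role of the long edges. Step 1 again stops with $m\tau\le2\,\mathrm{OPT}=G$. Since $\mathrm{OPT}\le n(n+k)$, every $D_\tau$ used has polynomial size. Replacing $Q$ by an optimal $N$-cover, expanded into walks of $D$, keeps all the traversals, so the result still visits every vertex of $D_\tau$. Hence (5) holds, and the rest of the proof is unchanged.

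*Unweighted undirected graphs.* Use the same construction with undirected new paths. Now $T$ may also enter a new path and come back out at the same end. Set these closed detours aside when forming $Q$, and reinsert them after the replacement that proves (5).

### 6.2 A singly exponential exponent

In Section 4, $B$ is doubly exponential in $1/\varepsilon$. If we call the oracle on all admissible sets and give the optimal solution extra weight, as Li does, then Lemmas 3 and 4 give a smaller $B$.

Keep $G$ and $Q$ from Section 5, and note that $c(Q)\le\alpha Z\le\alpha G$. Let $P^*$ be an optimal $M$-cover. In Lemma 4, let $C_U$ be the oracle's tour for $c$ restricted to $U$. It costs at most $\alpha$ times as much as the fragments of $P^*$ in $U$, linked cyclically. With $R=P^*$, the bound (2) is therefore at most
$$\alpha\,\mathrm{OPT}-(\alpha-1)\,\mathrm{cut}_{P^*}(\mathcal U)+(\alpha+1)\sum_{U\in\mathcal U} r_{P^*}(U)\,d(U).\tag{6}$$

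Let $W$ consist of $Q$ and $A=\lceil2\alpha^2/\varepsilon\rceil$ copies of $P^*$. Apply Lemma 3 to $W$ with $\gamma=G$ and $\delta=(\alpha-1)/(2\alpha+2)$. Since $r_W\ge A\,r_{P^*}$ and $\mathrm{cut}_W\le A\,\mathrm{cut}_{P^*}+\alpha G$, the resulting partition satisfies
$$(\alpha+1)\sum_{U\in\mathcal U} r_{P^*}(U)\,d(U)\ \le\ (\alpha-1)\,\mathrm{cut}_{P^*}(\mathcal U)+\frac{(\alpha^2-1)G}{A}.$$
So (6) is at most $\alpha\,\mathrm{OPT}+\varepsilon G/2$. As in Section 5, this gives the ratio $\alpha+\varepsilon$.

The family $W$ has at most $Ak+\ell$ walks, and $c(W)/\gamma\le A+\alpha$. A bound on the $W$-width is also a bound on the $(P^*+Q)$-width. Hence it suffices to run Lemma 4 with
$$\ln B=O_\alpha\Bigl(\varepsilon^{-p}\log\frac{k+1}{\varepsilon}\Bigr),\qquad p=\frac{2(\alpha+1)}{\alpha-1}.$$
Li's bound [8, Section 5] has the same form, with $p=\lceil8(\alpha+1)/(\alpha-1)\rceil$.
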